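\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}

\begin{document}

\title{McDiarmid's inequality fails on planar networks,\\ with an application to Cox-type interaction models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random variables indexed by the $n$ vertices of a network, such that the variables on non-adjacent sets of vertices are independent. We ask whether every statistic with bounded differences has variance $O(n)$, as it does for independent data. This is known to be true on trees and cycles. We prove that it is false on the square grid: there are such a field with $64$ possible values and a statistic with bounded differences whose variance is at least $cn\log n/(\log\log n)^2$. The power of the logarithm is optimal. It follows that McDiarmid's inequality extends to finitely dependent fields on $\IZ^d$ only for $d=1$, and that on a minor-closed class of networks the optimal variance proxy is of order $n$, $n(\log n)^{1-o(1)}$ or $n^2$. The proof hides independent information on many scales in the same region, and shows by integral geometry that a cut cannot alter it on many scales at once. We describe the consequences for counting processes on networks.
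\end{abstract}

\section{Introduction}
Observations on a network are rarely independent. The usual substitute is to assume that observations which are far apart in the network are independent, or almost so. As an example, think of a city whose streets form a square grid with $n$ crossings, and let $X_v$ record the traffic at crossing $v$. Suppose that the records of two disjoint groups of crossings are independent whenever no street joins the groups. We are interested in a statistic $f(X)$ which changes by at most one when a single record is altered. Sums of bounded terms are of this type. So are minimal training errors, suprema of empirical processes and the values of many optimisation problems. For independent records, McDiarmid's inequality \cite{McD} shows that $f(X)$ fluctuates by $O(\sqrt n)$. Since every crossing has at most four neighbours, one would expect the same here.

Krei{\ss} \cite{Kr} develops dependence concepts whose purpose is to carry results of this kind from independent data over to network data. His exponential inequality concerns averages, and the planar grid is the model case in which the partitions that it requires are shown to exist. The main contribution of the present paper is to show that for nonlinear statistics the transfer fails even in this model case. Taking the supremum over all fields and statistics as above, we have
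\begin{equation}\label{eq:intro}
c\,\frac{n\log n}{(\log\log n)^2}\;\le\;\sup\Var f(X)\;\le\;C\,n\log n .
\end{equation}
The lower bound is our main result. The upper bound combines known techniques and is included to show that the lower bound is nearly sharp.

For sums, Janson \cite{Ja} obtained the independent rate on every dependency graph of bounded degree, and limit theorems under network dependence can be found in \cite{KMS}. The work closest to ours is that of Zhang, Liu, Wang and Wang \cite{ZLWW}; see also \cite{Zh} and the survey \cite{ZA}. For general statistics with bounded differences they obtain the variance proxy $O(n)$ on trees and cycles and $O(n^{3/2})$ on the grid. We know of no earlier lower bound for the grid beyond the order $n$ of the independent case. The inequalities in \cite{Ma,Ku,CCKR} need control of conditional distributions, which finite dependence does not provide. Chazottes, Gallo and Takahashi \cite{CGT} prove Gaussian concentration for finitary codings of independent variables under a moment condition on the coding volume.

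Several ingredients of our proofs come from elsewhere. We use Shamir's secret sharing \cite{Sh}. Its combination with pairwise intersecting sets goes back to Naor and Wool \cite{NW}, and families of pairwise touching connected sets are the brambles of Seymour and Thomas \cite{ST}. Controlling a sum over scales by counting the intervals in which lines meet a set is an idea of Cheeger, Kleiner and Naor \cite{CKN}. The upper bounds use the leaves-first martingale of \cite{ZLWW} along a nested dissection \cite{Ge,LRT}.

After fixing notation in Section \ref{sec:notation}, we state the main result in Section \ref{sec:grid}. Upper bounds follow in Section \ref{sec:upper} and other networks are treated in Section \ref{sec:other}. Section \ref{sec:application} applies the results to interaction networks. All proofs are in the Appendix (Section \ref{sec:appendix}).

\section{Concentration on Planar Networks}\label{sec:main}

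\subsection{Preliminaries and Notation}\label{sec:notation}
Let $G=(V,E)$ be a graph with $n$ vertices. Two sets of vertices are \emph{separated} if they are disjoint and no edge joins them. We write $X_U:=(X_v)_{v\in U}$ and $d_H(x,x'):=|\{v:x_v\ne x'_v\}|$. Random variables take values in standard Borel spaces and functions are measurable. The graph $G_L$ is the nearest-neighbour grid on $\{1,\dots,L\}^2$. The letters $c,C$ denote positive absolute constants which may change from line to line.

\begin{definition}
A field $X=(X_v)_{v\in V}$ is \emph{$G$-dependent} if $X_U$ and $X_W$ are independent for all separated $U,W$. A real function $f$ is \emph{Lipschitz} if $|f(x)-f(x')|\le d_H(x,x')$. We denote by $\Gamma(G)$ the smallest number such that
$$\IE\exp\big(t(f(X)-\IE f(X))\big)\le\exp\big(\Gamma(G)t^2/2\big)$$
for all $t\in\mathbb R$, all $G$-dependent $X$ and all Lipschitz $f$.
\end{definition}

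Thus $\Var f(X)\le\Gamma(G)$ and $\IP(|f(X)-\IE f(X)|\ge t)\le2\exp(-t^2/(2\Gamma(G)))$. We always have $n/4\le\Gamma(G)\le n^2/4$. The lower value is attained by the graph without edges, which is McDiarmid's inequality, and the upper value by the complete graph.

\subsection{The Square Grid}\label{sec:grid}
The following theorem is the main result of the paper. Its proof is given in Sections \ref{app:sharing}--\ref{app:main}.

\begin{theorem}\label{thm:main}
For every sufficiently large $L$ and $n=L^2$ there are a $G_L$-dependent field $X$ with $X_v\in\{0,1\}^6$ and a Lipschitz function $f$ such that
$$\sigma_n^2:=\Var f(X)\ge c\,\frac{n\log n}{(\log\log n)^2}.$$
Moreover, $(f(X)-\IE f(X))/\sigma_n\overset{d}{\to}N(0,1)$ as $L\to\infty$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The large variance is not caused by rare events. For every $K>0$ we have $\sup_a\IP(|f(X)-a|\le K\sqrt n)\to0$.
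\item If we spread the six bits of each vertex over a $3\times3$ block, we obtain the same result for a binary field in which sets at distance at least $8$ are independent.
\item The result is asymptotic and the constant $c$ is very small. We do not know the correct power of $\log\log n$ in \eqref{eq:intro}.
\end{enumerate}
\end{remark}

Let us outline the construction. A box of side $\ell$ can hide a random variable in such a way that about $\ell$ records must be altered to change it. If each of the $n/\ell^2$ boxes contributes such a variable of size $\ell$, we obtain a variance of order $n$. To exceed this order we have to use the same vertices on many scales. The danger is that one long cut then changes the hidden variables on all scales at once, so that the Lipschitz constant grows faster than the standard deviation.

We therefore let each hidden variable be a normalised sum of many signs. Each sign has its own weights on the box, and it can be read by any connected set which carries more than half of these weights. A cut with only two sides leaves almost every sign readable from one side or the other. To destroy many signs, a cut has to create additional pieces, or bend sharply, on the scale of the box. We show that the length spent on this cannot be reused on other scales.

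\subsection{Exponential Inequalities}\label{sec:upper}
Write $\beta(X_U,X_W)$ for the total variation distance between the law of $(X_U,X_W)$ and the product of its marginals. Let $\beta(\Delta)$ be the supremum of this quantity over all $U,W$ at graph distance at least $\Delta$. Then $X$ is $G$-dependent if and only if $\beta(2)=0$.

\begin{proposition}\label{prop:upper}
Let $n\ge2$.
\begin{enumerate}
\item If $G$ has treewidth at most $q$, then $\Gamma(G)\le4(q+1)^2n$.
\item If $G$ has no $K_q$ minor, then $\Gamma(G)\le C_qn\log n$. In particular $\Gamma(G)\le Cn\log n$ for all planar graphs.
\item For any field $X$ on $G_L$, any Lipschitz $f$, any integer $\Delta\ge2$ and any $t>0$,
$$\IP\big(|f(X)-\IE f(X)|\ge t+1\big)\le2\exp\Big(-\frac{ct^2}{\Delta^2n\log n}\Big)+4n^2\beta(\Delta).$$
\end{enumerate}
\end{proposition}

\subsection{Other Networks}\label{sec:other}
Since every planar graph is a minor of a grid, the grid is the only obstruction to the independent rate among minor-closed classes.

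\begin{corollary}\label{cor:classes}
Let $\mathcal G$ be a minor-closed class which contains arbitrarily large graphs. Let $\Gamma_n$ be the maximum of $\Gamma(G)$ over the graphs in $\mathcal G$ with at most $n$ vertices. Exactly one of the following holds.
\begin{enumerate}
\item $\mathcal G$ omits a planar graph, and $\Gamma_n$ is of order $n$.
\item $\mathcal G$ contains all planar graphs but not all graphs, and $\Gamma_n=n(\log n)^{1-o(1)}$.
\item $\mathcal G$ contains all graphs, and $\Gamma_n=n^2/4$.
\end{enumerate}
Moreover, every graph $G$ with a $G_L$ minor, $L$ large, satisfies $\Gamma(G)\ge cL^2\log L/(\log\log L)^2$.
\end{corollary}

An $m$-dependent sequence has a dependency graph of treewidth at most $m$, so it has variance proxy $O(n)$. In every higher dimension this fails, even under stationarity.

\begin{corollary}\label{cor:stationary}
For each $d\ge2$ there is a strictly stationary $[0,1]$-valued field $X$ on $\IZ^d$ with the following properties. The variables on separated sets are independent, and for every large $L$ some Lipschitz function of $X_{\{1,\dots,L\}^d}$ has variance at least $cL^d\log L/(\log\log L)^2$.
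\end{corollary}

The field in Theorem \ref{thm:main} is finite-valued but not stationary, and the field in Corollary \ref{cor:stationary} is stationary but not finite-valued. We leave open whether both properties can hold together.

\section{Application}\label{sec:application}
We turn to the interaction model of \cite{Kr}. Each pair $(i,j)$ of vertices carries an edge indicator $C_{ij}$, a covariate $X_{ij}$ and a counting process $N_{ij}$ with intensity $C_{ij}\exp(\theta^TX_{ij})$. Let the network be $G_{L+1}$ with uniformly random vertex labels, and let $n=L^2$. For $v\in\{1,\dots,L\}^2$ we give the edge from $v$ to $v+(1,0)$ the covariate $X_v$ of Theorem \ref{thm:main}. All other covariates are zero. Given the network and the covariates, the $N_{ij}$ are independent Poisson processes.

This model is exchangeable, its covariates are bounded and its degrees are at most four. Given the labelling, the data on two sets of edges are exactly independent as soon as their endpoints are separated. The dependence is thus much weaker than exponential mixing allows. Nevertheless, consider the class $\mathcal H:=\{y:f(y)\le\IE f(X)\}$ of candidate covariate patterns and the error of the best fit,
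$$T_n:=\min_{y\in\mathcal H}d_H(X,y).$$
This is the training error of an empirical risk minimiser. By Theorem \ref{thm:main}, $\IP(T_n=0)\to1/2$. Since $T_n\ge f(X)-\IE f(X)$, we also have $\liminf\IP(T_n\ge\sigma_n)\ge1-\Phi(1)>0.15$, where $\Phi$ is the standard normal distribution function. Hence no deterministic interval of length $o(\sqrt{n\log n}/\log\log n)$ contains $T_n$ with asymptotic probability $0.85$ or more. A bounded differences inequality cannot be repaired here by enlarging its constant.

In the positive direction, Proposition \ref{prop:upper} provides a nonlinear counterpart, on the grid, of the exponential inequality in \cite{Kr}. Condition on the labelling and attach each edge to its left or lower endpoint. Suppose that $\beta(\Delta)\le\alpha_1e^{-\alpha_2\Delta}$. (Our coefficient involves all variables in two regions, whereas Definition \ref{def:remark} below recalls the weaker notion that suffices for sums.) Let $T$ be any statistic which changes by at most one when the data on one edge are altered. Choosing $\Delta=\lceil a\log n\rceil$ with $a$ large, we obtain for every $\gamma>0$ that $|T-\IE T|=O(\sqrt n\,(\log n)^2)$ outside an event of probability $n^{-\gamma}$.

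\begin{definition}[cf.\ \cite{Kr}]\label{def:remark}
The \emph{block-sum coefficient} of a family of blocks at mutual distance at least $\Delta$ is the largest $\beta$-coefficient between the sum over one block and the vector of sums over the preceding blocks. For deterministic blocks it is at most $\beta(\Delta)$.
\end{definition}

\section{Appendix}\label{sec:appendix}

\subsection{Sharing a Random Variable}\label{app:sharing}
For vertex weights $\omega$ we write $\omega(B):=\sum_{v\in B}\omega_v$.

\begin{lemma}\label{lem:majority}
Let $G$ have degrees at most four. Let $\omega_v\ge0$ be integers with $N:=\omega(V)\ge1$, let $p>N$ be prime, and let $s$ be a random element of $\IF_p$. From $s$ and independent randomness one can construct a $G$-dependent field $Y$ such that each $Y_v$ consists of at most $7N$ elements of $\IF_p$, and $Y_B$ determines $s$ for every connected $B$ with $\omega(B)>N/2$.
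\end{lemma}

\begin{proof}
Put $t:=\lfloor N/2\rfloor$ and choose disjoint sets $E_v\subseteq\IF_p\setminus\{0\}$ with $|E_v|=\omega_v$. Given $s$, draw the following polynomials of degree at most $t$ independently and uniformly: one polynomial $\varphi_v$ with $\varphi_v(0)=s$ for each vertex, and one unrestricted polynomial $\rho_e$ for each edge. Set
$$Y_v:=\big(\varphi_v|_{E_v},\ (\varphi_v+\rho_e)_{e\ni v}\big).$$
This consists of at most $N+4(t+1)\le7N$ elements.

If $B$ is connected, then $Y_B$ determines $\varphi_u-\varphi_v$ for all $u,v\in B$. Hence it determines the values of a fixed $\varphi_v$ at $\omega(B)$ points. If $\omega(B)\ge t+1$, it determines $\varphi_v(0)=s$.

Let $U,W$ be separated. One of them, say $W$, has weight at most $t$. Given $s$, the vectors $Y_U$ and $Y_W$ depend on disjoint collections of polynomials and are therefore independent. Choose $\psi$ of degree at most $t$ with $\psi(0)=1$ which vanishes on $\bigcup_{v\in W}E_v$. For $\delta\in\IF_p$, add $\delta\psi$ to $\varphi_v$ for all $v\in W$ and subtract it from $\rho_e$ for all $e$ meeting $W$. This leaves $Y_W$ unchanged, and it turns the law of these polynomials given $s$ into their law given $s+\delta$. So the conditional law of $Y_W$ does not depend on $s$. It follows that $Y_U$ and $Y_W$ are independent.
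\end{proof}

\begin{lemma}\label{lem:transfer}
Let $Y$ be $H$-dependent. Let $C_i$ be finitely many non-empty connected sets in $G$ with labels $z(i)\in V(H)$. Suppose that $C_i$ and $C_j$ are not separated whenever $z(i)$ and $z(j)$ are equal or adjacent. Let $\eta_i$ be a function of $Y_{z(i)}$ with values in a finite abelian group. Given $Y$, choose independently for each $i$ a uniform family $(\eta_{i,v})_{v\in C_i}$ with sum $\eta_i$. Then $X_v:=(\eta_{i,v})_{i:\,v\in C_i}$ is $G$-dependent.
\end{lemma}

\begin{proof}
Let $U,W$ be separated, and put $I_U:=\{i:C_i\subseteq U\}$ and $I_W:=\{i:C_i\subseteq W\}$. For any other $i$, the connected set $C_i$ is not contained in $U\cup W$. Its shares $\eta_{i,v}$ with $v\in U\cup W$ are then independent, uniform, and independent of $Y$ and of the shares with other indices. Thus $X_U$ and $X_W$ are obtained from $Y_{z(I_U)}$ and $Y_{z(I_W)}$, respectively, by independent randomisations. By assumption $z(I_U)$ and $z(I_W)$ are separated in $H$.
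\end{proof}

\subsection{The Geometry of Cuts}\label{app:geometry}
This section is deterministic. Let $M$ be large, $\Lambda:=\{1,\dots,M\}^2$ and
$$h:=\lceil\log M\rceil,\qquad R:=h^2,\qquad r:=50,\qquad \ell_j:=rR^{2j}.$$
Let $k$ be the largest integer with $R\ell_k\le M/8$. Then $k$ is of order $\log M/\log\log M$, and $k\le h$. Fix a square in the middle of $\Lambda$ whose side is a multiple of $\ell_k$ between $M/4$ and $M/2$. For each \emph{scale} $j=1,\dots,k$ we tile this square by \emph{boxes} of side $\ell_j$. The side of a box $Q$ is denoted by $\ell_Q$, or by $\ell$. Let $Q^+\subseteq\Lambda$ be the set of vertices within sup-norm distance $R\ell_Q$ of $Q$.

Divide each box into $r^2$ equal square \emph{cells} $P$. Put $\mathcal M:=\{R+1,\dots,2R\}^{r^2}$ and $m:=|\mathcal M|$. A pair $(Q,\mu)$ with $\mu\in\mathcal M$ defines weights on $\Lambda$: the vertices of the cell $P$ of $Q$ get weight $\mu_P$, and the vertices outside $Q$ get weight zero.

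Fix $S\subseteq\Lambda$. A \emph{component} always means a connected component of $\Lambda\setminus S$. Let $K_Q$ be the set of those $\mu$ for which no component carries more than half of the total weight of $(Q,\mu)$. We call $Q$ \emph{active} if $K_Q\ne\emptyset$.

We use the following observation twice. If fewer than $\ell/4$ vertices, or fewer than $\ell/4$ edges, of $Q$ are marked, then the rows and columns of $Q$ without marks form a connected set of more than $3\ell^2/4$ vertices. The weights within a box differ by a factor of at most two. So in an active box every component has at most $2\ell^2/3$ vertices, and the observation gives $|S\cap Q|\ge\ell/4$. Hence
\begin{equation}\label{eq:active}
\sum_{Q\text{ active of scale }j}\ell_Q\le4|S|\qquad\text{for every }j.
\end{equation}
Summing \eqref{eq:active} over $j$ would lose a factor $k$. The next three lemmas avoid this loss.

Identify each vertex with the closed unit square centred at it, so that boxes and cells become squares in the plane. Let $\hat S$ be the union of the squares of $S$. All squares of $\Lambda$ which contain a given point outside $\hat S$ belong to the same component, and we assign the point to this component. The component is constant along any segment which stays in the squares of $\Lambda$ and avoids $\hat S$.

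We consider lines in the ten directions which are multiples of $\pi/10$. Parallel lines are measured by Lebesgue measure on their offsets. A \emph{chord} is a connected component of a line with $\hat S$ removed. Orient the line, and assign to each bounded chord a square of $S$ containing its forward endpoint. Different chords on a line get different squares. The lines of one direction which meet a unit square have measure at most $\sqrt2$. So in each direction
\begin{equation}\label{eq:chords}
\int\#\{\text{bounded chords on the line with offset }t\}\,dt\le\sqrt2\,|S|.
\end{equation}
A point $z\in Q$ is \emph{trapped} in $Q$ if $z\in\hat S$, or if at least two of the ten chords through $z$ have length at most $10\ell_Q$. Otherwise $z$ is \emph{free}. Let $a_Q$ be the area of the set of trapped points of $Q$.

\begin{lemma}\label{lem:area}
It holds that $\sum_{Q\text{ active}}\sqrt{a_Q}\le C|S|$, where the sum is over all scales.
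\end{lemma}

\begin{proof}
Let $a'_Q$ be the area of the points of $Q$ which lie in $\hat S$ or on a chord of length at most $\ell_Q/R$. By \eqref{eq:chords} and $\ell_j\ge R$, the $a'_Q$ of scale $j$ sum to at most $C|S|\ell_j/R$. By \eqref{eq:active} there are at most $4|S|/\ell_j$ active boxes of this scale. The Cauchy--Schwarz inequality gives
$$\sum_{Q\text{ active}}\sqrt{a'_Q}\le Ck|S|/\sqrt R\le C|S|.$$

Let $e_{Q,\vartheta}$ be the measure of the lines of direction $\vartheta$ which contain a chord that meets $Q$ and has length in $(\ell_Q/R,10\ell_Q]$. Every remaining trapped point lies on two such lines with different directions. Therefore
$$a_Q-a'_Q\le\sum_{\vartheta\ne\vartheta'}\frac{e_{Q,\vartheta}\,e_{Q,\vartheta'}}{\sin(\pi/10)}\le C\Big(\sum_\vartheta e_{Q,\vartheta}\Big)^2 .$$
The intervals $(\ell_j/R,10\ell_j]$ are disjoint, and a chord of length at most $10\ell_j$ meets at most $C$ boxes of scale $j$. So each chord is counted for at most $C$ boxes in total. Now \eqref{eq:chords} yields $\sum_{Q,\vartheta}e_{Q,\vartheta}\le C|S|$.
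\end{proof}

Let $\mathcal K$ be the family of all slabs
$$\{\mu\in\mathcal M:|\langle\mu,\gamma\rangle|\le t\},\qquad\gamma\in\big(R^{-1}\IZ\cap[-1,1]\big)^{r^2},\quad t\in\{0,\dots,R\}.$$
It does not depend on $S$, and $|\mathcal K|\le R^{C}$. We call $Q$ \emph{split} if two different components have at least $\ell_Q^2/4$ vertices in $Q$ each.

\begin{lemma}\label{lem:slab}
Let $Q$ be active with $a_Q\le\ell^2/(4r^2)$. Then $Q$ is split, and $K_Q$ is contained in a set $K\in\mathcal K$ with
$$|K|\le Cm\Big(\frac{a_Q}{\ell^2}+\frac1R\Big).$$
\end{lemma}

\begin{proof}
\emph{Step 1: Rays from different components.} Consider the twenty oriented directions which are multiples of $\pi/10$. For a free point $z$, let $D(z)$ be the set of those in which the segment of length $5\ell$ from $z$ avoids $\hat S$. At least nine chords through $z$ are longer than $10\ell$, so $|D(z)|\ge9$. All these segments stay in the squares of $\Lambda$.

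Let $z,z'\in Q$ be free points of different components, and measure angles from the direction of $z'-z$. Their segments cannot meet. Since $|z-z'|\le\sqrt2\ell$, we have $0\notin D(z)$ and $\pi\notin D(z')$. Moreover,
\begin{equation}\label{eq:cross}
\text{there are no }\vartheta\in D(z),\ \vartheta'\in D(z')\text{ with }0<\vartheta<\vartheta'<\pi\text{ or }-\pi<\vartheta'<\vartheta<0 .
\end{equation}
Indeed, by the law of sines two such rays would meet within distance $\sqrt2\ell/\sin(\pi/10)<5\ell$ of both $z$ and $z'$.

\emph{Step 2: There are at most two sides.} By Step 1, $D(z)\cap D(z')$ contains at most one direction on each side of the line through $z$ and $z'$, and none along it. Free points from three different components would therefore use at least $3\cdot9-3\cdot2=21$ directions, which is impossible. So all free points of $Q$ lie in at most two components $A_1,A_2$.

The open unit square of any other vertex of $Q$ consists of trapped points. Hence $|Q\setminus(A_1\cup A_2)|\le a_Q$. Each component has at most $2\ell^2/3$ vertices in $Q$. So both $A_1$ and $A_2$ exist, and each has at least $\ell^2/3-a_Q\ge\ell^2/4$ vertices in $Q$. Thus $Q$ is split.

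\emph{Step 3: One side dominates a cell.} The concentric square of side $\ell/2$ in $Q$ has area larger than $a_Q$, so it contains a free point $z$, say of $A_1$. Since $|D(z)|\ge9$, two directions in $D(z)$ form an angle of $\pi/10$ or $2\pi/10$. Suppose that a free point $z'\in Q$ of $A_2$ lies in the open sector between them. By Step 1, $D(z')$ then contains only these two directions and those between them. That gives at most three directions, a contradiction.

The point on the bisector of the sector at distance $\ell/5$ from $z$ lies in $Q$. Its distance from the boundary of the sector is at least $(\ell/5)\sin(\pi/20)>\sqrt2\ell/r$. So the cell $P_0$ containing it lies in the sector, and all free points of $P_0$ belong to $A_1$. Consequently at most $a_Q\le|P_0|/4$ vertices of $P_0$ are not in $A_1$.

\emph{Step 4: The slab.} Put $\gamma_P:=(|A_1\cap P|-|A_2\cap P|)/|P|$. By Step 3, $\gamma_{P_0}\ge1/2$. Let $\mu\in K_Q$. Neither $A_1$ nor $A_2$ has more than half of the weight. So their weights differ by at most the weight of the remaining vertices, which is at most $2Ra_Q$. This means $|\langle\mu,\gamma\rangle|\le2Rr^2a_Q/\ell^2$.

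Round each $\gamma_P$ up to a multiple $\gamma'_P$ of $1/R$. Then $K_Q$ is contained in
$$K:=\{\mu:|\langle\mu,\gamma'\rangle|\le t\},\qquad t:=\lceil2Rr^2a_Q/\ell^2\rceil+2r^2 .$$
For large $M$ we have $t\le R$, so $K\in\mathcal K$. If all coordinates except $\mu_{P_0}$ are fixed, at most $4t+1$ values of $\mu_{P_0}$ give a point of $K$. Hence $|K|\le m(4t+1)/R$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $\mathcal B$ be a family of split boxes. Suppose that on each scale every vertex lies in $Q^+$ for at most $2h$ boxes $Q\in\mathcal B$. Then $\sum_{Q\in\mathcal B}\ell_Q\le C|S|$.
\end{lemma}

\begin{proof}
For each $Q\in\mathcal B$ fix two components which split it.

Suppose first that neither is contained in $Q^+$. For $1\le i\le R\ell_Q$, the vertices at sup-norm distance $i$ from $Q$ form a cycle. Both components meet this cycle, so it contains a vertex of $S$. Hence $\ell_Q\le|S\cap Q^+|/R$. The sides of these boxes sum to at most $2hk|S|/R\le2|S|$.

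Suppose now that one of the two components, $A$, is contained in $Q^+$. Then $\ell_Q^2/4\le|A|\le9R^2\ell_Q^2$, so $A$ determines the scale of $Q$. Both $A\cap Q$ and $Q\setminus A$ have at most $3\ell_Q^2/4$ vertices. By the observation on rows and columns, at least $\ell_Q/4$ edges of $Q$ join $A$ to its complement, and hence to $S$. Such an edge determines $A$, therefore the scale, and therefore $Q$. At most $4|S|$ edges meet $S$. So the sides of these boxes sum to at most $16|S|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}
We first prove the result with a large alphabet and then reduce the alphabet.

\begin{proposition}\label{prop:coarse}
For large $M$ there are a $G_M$-dependent field $Y$ with $Y_v\in\{0,1\}^{M^5}$ and a Lipschitz function $g$ such that $\Var g(Y)\ge cM^2\log M/(\log\log M)^2$. After standardisation, $g(Y)$ converges in distribution to $N(0,1)$.
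\end{proposition}

\begin{proof}
\emph{The field.} Let $\xi=(\xi_{Q,\mu})$ be independent uniform signs, one for each box $Q$ and each $\mu\in\mathcal M$. Choose a prime $p$ with $2RM^2<p\le4RM^2$. Apply Lemma \ref{lem:majority} on $G_M$ to each sign $\xi_{Q,\mu}\in\IF_p$ with the weights of $(Q,\mu)$, using independent randomness. Let $Y_v$ be the list of everything that $v$ receives.

A family of independent $G_M$-dependent fields is $G_M$-dependent, so $Y$ is $G_M$-dependent. There are at most $kmM^2$ signs, and each has total weight at most $2RM^2$. Thus $Y_v$ can be written with $M^4(\log M)^{C}\le M^5$ bits.

Every possible value $y$ of $Y$ determines the signs $\xi(y)$. Let $y,y'$ be two possible values and $S:=\{v:y_v\ne y'_v\}$. They agree on every component of $\Lambda\setminus S$, so Lemma \ref{lem:majority} gives
\begin{equation}\label{eq:agree}
\xi_{Q,\mu}(y)=\xi_{Q,\mu}(y')\qquad\text{for all }\mu\notin K_Q .
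\end{equation}

\emph{The statistic.} Let $\chi(u):=\max(-1,\min(1,u))$ and
$$F(\xi):=\sum_QF_Q(\xi),\qquad F_Q(\xi):=\ell_Q\,\chi\Big(m^{-1/2}\sum_{\mu\in\mathcal M}\xi_{Q,\mu}\Big).$$
The $F_Q$ are independent and centred, with $|F_Q|\le\ell_Q$. Since $m\to\infty$, the central limit theorem gives $\Var F_Q\ge c\ell_Q^2$. The boxes of each scale cover at least $M^2/16$ vertices, so
\begin{equation}\label{eq:varF}
\Var F\ge ckM^2 .
\end{equation}
As $\ell_Q\le M/(8R)$, Lindeberg's theorem shows that $F$ is asymptotically normal after standardisation.

\emph{Regular signs.} Put $\lambda:=C_0\log R$. Call $Q$ \emph{bad} for $\xi$ if
$$\Big|\sum_{\mu\in K}\xi_{Q,\mu}\Big|>\sqrt{\lambda|K|}\qquad\text{for some }K\in\mathcal K .$$
By Hoeffding's inequality this has probability at most $2|\mathcal K|e^{-\lambda/2}\le R^{-3}$ if $C_0$ is large enough. These events are independent for different boxes.

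Call $\xi$ \emph{regular} if on each scale every vertex lies in $Q^+$ for at most $h$ bad boxes $Q$. A vertex lies in at most $9R^2$ sets $Q^+$ of one scale. Hence, for large $M$,
\begin{equation}\label{eq:regular}
\IP(\xi\text{ is not regular})\le kM^2\,(9R^2\cdot R^{-3})^{h}\le M^{-7}.
\end{equation}

\emph{The Lipschitz estimate.} Let $y,y'$ be possible values of $Y$ whose signs $\xi,\xi'$ are regular, and let $S$ be as above. We claim that
\begin{equation}\label{eq:lip}
|F(\xi)-F(\xi')|\le C_1\sqrt\lambda\,|S|
\end{equation}
for an absolute constant $C_1\ge1$. Write $\delta_Q:=|F_Q(\xi)-F_Q(\xi')|\le2\ell_Q$. By \eqref{eq:agree}, $\delta_Q=0$ unless $Q$ is active. There are three kinds of active boxes.
\begin{enumerate}
\item If $a_Q>\ell_Q^2/(4r^2)$, then $\delta_Q\le4r\sqrt{a_Q}$.
\item Suppose that $a_Q\le\ell_Q^2/(4r^2)$ and that $Q$ is bad for neither $\xi$ nor $\xi'$. Take $K\supseteq K_Q$ from Lemma \ref{lem:slab}. The signs of $Q$ agree outside $K$, so
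$$\delta_Q\le\frac{\ell_Q}{\sqrt m}\Big|\sum_{\mu\in K}\xi_{Q,\mu}-\sum_{\mu\in K}\xi'_{Q,\mu}\Big|\le2\ell_Q\sqrt{\frac{\lambda|K|}{m}}\le C\sqrt\lambda\Big(\sqrt{a_Q}+\frac{\ell_Q}{\sqrt R}\Big).$$
\item The remaining active boxes are split by Lemma \ref{lem:slab}, and they are bad for $\xi$ or $\xi'$. By regularity, Lemma \ref{lem:sparse} applies to them. Their $\delta_Q$ sum to at most $C|S|$.
\end{enumerate}
The terms $\sqrt{a_Q}$ sum to at most $C|S|$ by Lemma \ref{lem:area}. The terms $\ell_Q/\sqrt R$ sum to at most $4k|S|/\sqrt R\le4|S|$ by \eqref{eq:active}. This proves \eqref{eq:lip}.

\emph{Conclusion.} By \eqref{eq:lip}, $y\mapsto F(\xi(y))/(C_1\sqrt\lambda)$ is Lipschitz on the set of possible values with regular signs. Extend it to a Lipschitz function $g$ on all configurations (Section \ref{app:useful}, item 1). We have $|F|\le kM^2$ and hence $|g|\le2kM^2$. By \eqref{eq:regular},
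$$\IE\Big(g(Y)-\frac{F(\xi)}{C_1\sqrt\lambda}\Big)^2\le9k^2M^{-3}\to0 .$$
The assertions now follow from \eqref{eq:varF} and the asymptotic normality of $F$, because $k/\lambda$ is of order $\log M/(\log\log M)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $M:=\lfloor(L/6)^{1/6}\rfloor$ and $w:=\lfloor L/M\rfloor\ge6M^5$. Take $Y$ and $g$ from Proposition \ref{prop:coarse}. Choose a map $\kappa:\{0,1\}^{M^5}\to\{0,1\}^w$ such that different arguments have images at Hamming distance at least $w/4$ (Section \ref{app:useful}, item 2).

Divide $\{1,\dots,Mw\}^2$ into blocks of side $w$, indexed by $z\in\{1,\dots,M\}^2$. For $i=1,\dots,w$ let the \emph{cross} $C_{z,i}$ be the union of two segments:
\begin{itemize}
\item the $i$-th row of block $z$, prolonged through the horizontally adjacent blocks;
\item the $i$-th column of block $z$, prolonged through the vertically adjacent blocks.
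\end{itemize}
Crosses are connected. Two crosses of equal or adjacent blocks intersect. Every vertex lies in at most six crosses.

Apply Lemma \ref{lem:transfer} with the bit $\kappa(Y_z)_i$ on $C_{z,i}$. After padding with zeros we obtain a $G_L$-dependent field $X$ with $X_v\in\{0,1\}^6$. The parities along the crosses recover $Y$ from $X$.

Let $x,x'$ be possible values of $X$ which encode $y,y'$. At least $(w/4)d_H(y,y')$ parities differ, and each vertex affects at most six of them. So $d_H(x,x')\ge(w/24)d_H(y,y')$. Therefore $x\mapsto(w/24)g(y)$ is Lipschitz on the possible values of $X$, and it extends to a Lipschitz function $f$. We have $f(X)=(w/24)g(Y)$. Since $(Mw)^2\ge n/2$ and $\log M$ is of order $\log n$, the theorem follows from Proposition \ref{prop:coarse}.
\end{proof}

\subsection{Further Proofs}\label{app:further}

\begin{lemma}\label{lem:exposure}
Let $S_1,\dots,S_J$ be a partition of $V$. Suppose that for each $i$ the set $V$ is the disjoint union of $I_i,B_i,O_i$, where
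$$S_i\subseteq I_i\subseteq S_1\cup\dots\cup S_i,\qquad B_i\subseteq S_{i+1}\cup\dots\cup S_J,\qquad\beta(X_{I_i},X_{O_i})\le\beta .$$
Put $b_i:=|S_i|+|B_i|$. Then for every Lipschitz $f$ we have $f(X)-\IE f(X)=Z+Z'$ with
$$\IE e^{tZ}\le\exp\Big(2t^2\sum_ib_i^2\Big)\quad\text{for all }t,\qquad\IE|Z'|\le4n^2\beta .$$
\end{lemma}

\begin{proof}
We may discard empty blocks, so that $J\le n$. Let $\IE_i$ denote the conditional expectation given $X_{S_1\cup\dots\cup S_i}$. Let $f_i$ be $f$ with the coordinates in $S_i\cup B_i$ frozen at fixed values, so that $|f-f_i|\le b_i$. Put
$$Z:=\sum_i(\IE_i-\IE_{i-1})(f-f_i),\qquad Z':=\sum_i(\IE_i-\IE_{i-1})f_i .$$
The terms of $Z$ are martingale differences bounded by $2b_i$, and Azuma's inequality gives the first claim.

Let $O'_i:=O_i\cap(S_1\cup\dots\cup S_{i-1})$. Let $\bar f_i$ be the integral of $f_i(X_{I_i\setminus S_i},\cdot)$ with respect to the conditional law of $X_{O_i}$ given $X_{O'_i}$. Then $\IE_{i-1}\bar f_i=\bar f_i$. For any function $\phi$ of $(X_{I_i},X_{O'_i})$ with $|\phi|\le1$, the variable $\phi(f_i-\bar f_i)$ is bounded by $n$. It has mean zero under the product of the laws of $X_{I_i}$ and $X_{O_i}$, so its true mean is at most $2n\beta$ in absolute value. Since $S_1\cup\dots\cup S_i=I_i\cup O'_i$, we get $\IE|\IE_if_i-\bar f_i|\le2n\beta$. The same bound follows for $\IE_{i-1}$, so each term of $Z'$ has $L^1$-norm at most $4n\beta$.
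\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
In parts 1 and 2 we apply Lemma \ref{lem:exposure} with $\beta=0$, which gives $\Gamma(G)\le4\sum_ib_i^2$.

\emph{Part 1.} Order the vertices as in Section \ref{app:useful}, item 3. Take $S_i:=\{v_i\}$, let $I_i$ be the component of $v_i$ in $\{v_1,\dots,v_i\}$, and let $B_i$ be the set of its neighbours outside $I_i$. Then $b_i\le q+1$.

\emph{Part 2.} We construct a tree of pairs $(I,B)$ of disjoint sets such that $B$ contains all neighbours of $I$ outside $I$. The root is $(V,\emptyset)$. Write $u:=|I\cup B|$ and $b:=|B|$, and let $u_0$ be a large constant depending on $q$. If $u\le u_0$, the pair is a leaf and its block is $I$.

Otherwise apply the separator theorem (Section \ref{app:useful}, item 4) to $I\cup B$ with unit weights. Apply it again to each of the two sides, with weight one on $B$ and zero elsewhere. We obtain a set $S$ with $|S|\le3q^{3/2}\sqrt u$ and a partition of the remaining vertices into pairwise separated sets $V_1,\dots,V_4$ with $|V_j|\le2u/3$ and $|V_j\cap B|\le2b/3$. The block of the pair is $S\cap I$, and its children are $(V_j\cap I,(V_j\cap B)\cup S)$. List the blocks with children before parents. Each $B$ lies in the blocks of strict ancestors, so Lemma \ref{lem:exposure} applies.

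The parameters $u^{(j)},b^{(j)}$ of the children satisfy
$$u^{(j)}\le\frac{3u}4,\qquad\sum_ju^{(j)}\le u+C_q\sqrt u,\qquad\sum_j(b^{(j)})^2\le\frac34b^2+C_qu .$$
For large $u_0$, the first two bounds show by induction that the values of $u$ in the subtree of a pair sum to at most $10u\log(u+1)$. Summing the third bound over the tree gives $\sum b^2\le4C_q\sum u$. Each block has $b_i^2\le2b^2+C_qu$. Hence $\sum_ib_i^2\le C_qn\log n$.

\emph{Part 3.} Start with the whole grid. Given a rectangle $I$, remove the middle $\Delta-1$ rows and the middle $\Delta-1$ columns (all of them if there are fewer). The removed vertices form the block of $I$, and the at most four remaining rectangles are its children. At depth $j$ there are at most $4^j$ rectangles, with sides at most $L2^{-j}$. Stop at the first depth with $L2^{-j}\le\Delta$, and let the whole rectangle be the block there. List children before parents.

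Let $B$ be the set of vertices outside $I$ at distance less than $\Delta$ from $I$. It lies in the blocks of the ancestors of $I$, so Lemma \ref{lem:exposure} applies with $\beta=\beta(\Delta)$. At depth $j$ we have $b_i\le C\Delta L2^{-j}$. Hence $\sum_ib_i^2\le C\Delta^2n\log n$. Apply Chernoff's bound to $Z$ and Markov's inequality to $Z'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
In case 1 the treewidth is bounded on $\mathcal G$ (Section \ref{app:useful}, item 5), and $\mathcal G$ contains all graphs without edges. So Proposition \ref{prop:upper}(1) gives the claim. In case 2, $\mathcal G$ contains all grids and omits some $K_q$, so Theorem \ref{thm:main} and Proposition \ref{prop:upper}(2) apply. Case 3 is clear.

Finally, let $G$ have a $G_L$ minor. Apply Lemma \ref{lem:transfer} to its branch sets and to the field of Theorem \ref{thm:main}, with the group $\{0,1\}^6$. Each vertex affects at most one of the sums over the branch sets. So $f$ applied to these sums is Lipschitz, and it has variance $\sigma_{L^2}^2$.
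\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stationary}]
For every large $L$ and every translate of $\{1,\dots,L\}^2\times\{0\}^{d-2}$, place an independent copy of the field of Theorem \ref{thm:main} on this square. Let $X_v$ list the symbols received by $v$, indexed by $L$ and by the position of $v$ in the square. This is an element of a countable product of finite sets, which has a Borel injection into $[0,1]$. The field is stationary, and the variables on separated sets are independent.

The cube $\{1,\dots,L\}^d$ is the disjoint union of $L^{d-2}$ of these squares. Apply $f$ to the copy placed on each of them and add the results. The sum is Lipschitz and has variance $L^{d-2}\sigma_{L^2}^2$.
\end{proof}

\subsection{Useful Results}\label{app:useful}
Besides the inequalities of Hoeffding and Azuma, the proofs use the following standard facts.
\begin{enumerate}
\item (McShane's extension.) If $f$ is Lipschitz on a non-empty finite set $\mathcal Y$ of configurations, then $x\mapsto\min_{y\in\mathcal Y}(f(y)+d_H(x,y))$ is Lipschitz and agrees with $f$ on $\mathcal Y$.
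\item (Gilbert--Varshamov bound.) There are at least $e^{w/8}\ge2^{w/6}$ words in $\{0,1\}^w$ with pairwise distances at least $w/4$. Indeed, by Hoeffding's inequality a ball of radius $w/4$ contains a fraction of at most $e^{-w/8}$ of all words, so the words can be chosen greedily.
\item (Elimination orders, see \cite{BFKKT}.) If $G$ has treewidth at most $q$, its vertices can be ordered $v_1,\dots,v_n$ such that, for every $i$, the component of $v_i$ in the subgraph induced by $\{v_1,\dots,v_i\}$ has at most $q$ neighbours outside itself.
\item (Separator theorem \cite{AST}.) Let a graph with $u$ vertices have no $K_q$ minor and non-negative vertex weights. After deleting at most $q^{3/2}\sqrt u$ vertices, the rest can be divided into two separated sets, each with at most two thirds of the total weight.
\item (Excluded planar minors \cite{RS}.) For every planar graph $H$, the graphs without an $H$ minor have bounded treewidth.
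\end{enumerate}

\end{document}
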